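\documentclass{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}
\numberwithin{equation}{section}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\fS}{\mathfrak{S}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\setlist[enumerate]{label=\textup{(\roman*)}}

\begin{document}

\title{Factorized Scattering of Solitons and Radiation for Coupled Nonlinear Schr\"odinger Equations with Arbitrary $L^2$ Data}
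\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how solitons and radiation exchange polarization in the focusing coupled nonlinear Schr\"odinger (Manakov) equation, for any number of components and every initial datum in $L^2(\R)$. No weight or spectral assumption is imposed. Each solution has incoming and outgoing distributions of polarization over velocities, and its radiation is completely polarized. The passage from the incoming to the outgoing state factorizes, in any order, into pair collisions governed by one Yang--Baxter map, which acts on radiation as well as on solitons. When each velocity of positive mass is occupied by a single soliton, the collision law is the unique continuous extension of Manakov's law for finitely many solitons. We also characterize the transmission matrices of $L^2$ potentials, and deduce that every completely polarized incoming distribution occurs.
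\end{abstract}

\maketitle

\section{Introduction}

This paper concerns collisions in the focusing coupled nonlinear Schr\"odinger (CNLS) equation, or Manakov system, with $n\ge1$ components:
\begin{equation}\label{CNLS}
\begin{cases}
\ii q_t+\frac12q_{xx}+qq^\dagger q=0,\qquad q(x,t)=[q_1(x,t),\dots,q_n(x,t)],\\
q(\cdot,0)=q_0\in L^2(\R).
\end{cases}
\end{equation}
The scalar Cauchy theory \cite{Tsutsumi,Cazenave} applies to \eqref{CNLS} without change. The flow is global and continuous on $L^2$, conserves the mass $\|q\|_{L^2}^2$, and preserves every space $H^k$. For $\zeta=v+\ii\omega\in\C_+$ and a nonzero column $\gamma\in\C^n$, equation \eqref{CNLS} has the soliton solution
\begin{equation}\label{soliton}
q_{\zeta,\gamma}(x,t)=\omega\sech\bigl(\omega(x-vt)+\log|\gamma|\bigr)\,
\ee^{\ii vx+\ii(\omega^2-v^2)t/2}\,\frac{\gamma^\dagger}{|\gamma|}.
\end{equation}
The vector $\gamma$ encodes its position, phase and polarization.

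Manakov \cite{Manakov} discovered that colliding solitons change their polarizations. He computed the change by writing the scattering matrix of well separated solitons as an ordered product. A collision of $N$ solitons is equivalent to $\binom N2$ pair collisions, taken in any order, and the pair collision is a Yang--Baxter map \cite{Tsuchida,APT,CZ}; see also \cite{Veselov,GV}. This is the classical counterpart of a factorized $S$-matrix \cite{Kulish}. These results concern reflectionless solutions.

Solutions with radiation are usually studied by the nonlinear steepest descent method of Deift and Zhou \cite{DZ} and its $\bar\partial$ variant \cite{BJM}. For the CNLS equation this was done in \cite{GengLiu,HLZ}, and most recently by Huang, Ling and Su \cite{HLS}. They take $n=2$ and data in the weighted space $H^{1,1}$, with no spectral singularities and finitely many simple eigenvalues. When the solitons have distinct velocities, they compute the incoming and outgoing solitons. They also ask whether the collision still factorizes in the presence of radiation, and observe that their formulas appear to rule out a decomposition into collisions of pairs of solitons.

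Much less is known without weights. Chen \cite{Chen} obtained the asymptotic amplitude of every $L^2$ solution of the scalar defocusing equation, and showed that the usual logarithmic phase law can fail. Badreddine, Killip and Vi\c san \cite{BKV} described $L^2$ solutions of the Benjamin--Ono equation in moving windows. Neither model has a polarization. In the focusing problem \eqref{CNLS} there may also be infinitely many eigenvalues, multiple eigenvalues, and singular mass on the real spectral axis.

Three questions therefore arise. Does a general solution of \eqref{CNLS} have incoming and outgoing polarization states? Does the map between them factorize? Which incoming states occur? We answer all three. The first result can be stated without any spectral notation.

\begin{theorem}\label{thm-states}
Let $q_0\in L^2(\R)$. There are finite measures $\mu^\pm$ on $\R$, with values in the nonnegative $n\times n$ matrices, such that
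\begin{equation}\label{mu-limit}
\lim_{t\to\pm\infty}\int_\R\varphi(x/t)\,q^\dagger(x,t)q(x,t)\,\dd x=\int_\R\varphi\,\dd\mu^\pm
\end{equation}
for every bounded continuous $\varphi$. The two measures have the same trace $\sigma$. At $\sigma$-almost every velocity which is not an atom of $\sigma$, the matrices $\dd\mu^\pm/\dd\sigma$ are projections of rank one.
\end{theorem}

To state the collision law, we attach to $q\in L^2$ the $n\times n$ \emph{transmission matrix} $a[q](z)=A(+\infty)$, $z\in\C_+$, where
\begin{equation}\label{AB}
B_x=\ii zB+qA,\qquad A_x=-q^\dagger B,\qquad (B,A)(-\infty)=(0,I).
\end{equation}
It belongs to the semigroup
\[
\cS=\cS_n=\bigl\{f:\C_+\to\C^{n\times n}\text{ analytic}:\ \|f\|\le1,\ \ f(\ii\eta)=I+O(1/\eta)\text{ as }\eta\to\infty\bigr\}.
\]
Each $f\in\cS$ has a mass matrix $M(f)=\lim_{\eta\to\infty}\eta(I-f(\ii\eta))$ and a velocity measure $\sigma_f$. The latter is defined by
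\begin{equation}\label{det}
\det f(z)=\prod_j\frac{z-\zeta_j}{z-\bar\zeta_j}\,\exp\Bigl(\ii\int_\R\frac{\dd\kappa(s)}{s-z}\Bigr),
\qquad \sigma_f=\kappa+\sum_j2\im\zeta_j\,\delta_{\re\zeta_j},
\end{equation}
where $\kappa$ is a finite positive measure and zeros are repeated according to multiplicity. We call an atom of $\sigma_f$ \emph{simple} if its whole mass comes from one simple zero. The soliton \eqref{soliton} corresponds to the elementary factor
\begin{equation}\label{BP}
b_{\zeta,\gamma}(z)=I-\frac{\zeta-\bar\zeta}{z-\bar\zeta}\,\frac{\gamma\gamma^\dagger}{|\gamma|^2}.
\end{equation}

If $f,g\in\cS$ have mutually singular velocity measures, there is a unique pair $\cR(f,g)=(\tilde f,\tilde g)$ in $\cS$ with
\begin{equation}\label{R}
fg=\tilde g\tilde f,\qquad \det\tilde f=\det f,\qquad\det\tilde g=\det g
\end{equation}
(Proposition \ref{prop-factor}). When one of the two is a soliton, we let $\cR$ act also on its vector $\gamma$:
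\begin{equation}\label{R-gamma}
\tilde\gamma=\frac{g(\zeta)^{-1}\gamma}{\det g(\zeta)}\quad\text{if }f=b_{\zeta,\gamma},
\qquad\qquad
\tilde\gamma=\det f(\zeta)\,\tilde f(\zeta)\gamma\quad\text{if }g=b_{\zeta,\gamma}.
\end{equation}
For two solitons this is Manakov's law. Our main result is the following.

\begin{theorem}\label{thm-main}
Let $q_0\in L^2(\R)$ and $a=a[q_0]$. Then $\sigma=\sigma_a$, and the following hold.
\begin{enumerate}
\item For every interval $J$ whose endpoints are not atoms of $\sigma$, the incoming and outgoing \emph{clusters}
\[
a_J^\pm=\lim_{t\to\pm\infty}a\bigl[q(\cdot,t)\one_{\{x/t\in J\}}\bigr]
\]
exist. They have velocity measure $\sigma|_J$ and mass matrices $\mu^\pm(J)$. The definition extends to all intervals, including points, by continuity with respect to $\sigma(J\triangle J')$.
\item Let $v$ be a simple atom, with zero $\zeta$. Then $a^\pm_{\{v\}}=b_{\zeta,\gamma^\pm}$, with vectors $\gamma^\pm$ such that
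\[
\lim_{t\to\pm\infty}\|q(\cdot,t)-q_{\zeta,\gamma^\pm}(\cdot,t)\|_{L^2(|x-vt|\le X)}=0\qquad\text{for every }X>0.
\]
\item Let $J_1<\dots<J_N$ be any partition of $\R$ into intervals. Start from the list $a^-_{J_1},\dots,a^-_{J_N}$. Choose two neighbours $f,g$ with the slower one listed first, replace them by $\tilde g,\tilde f$, and repeat. Whatever the choices, after $\binom N2$ steps the list is $a^+_{J_N},\dots,a^+_{J_1}$, and the vector $\gamma^-$ of each soliton in the list has become $\gamma^+$.
\item Each step in \textup{(iii)} is the collision of an actual $L^2$ solution consisting of those two clusters alone. On arguments with mutually singular velocity measures,
\begin{equation}\label{YB}
\cR_{12}\cR_{13}\cR_{23}=\cR_{23}\cR_{13}\cR_{12},\qquad\cR_{21}\cR_{12}=\mathrm{Id}.
\end{equation}
\end{enumerate}
\end{theorem}

\begin{remark}
In the setting of \cite{HLS}, the velocities of the $N$ solitons cut the axis into $N$ points and $N+1$ bands of radiation. Theorem \ref{thm-main} decomposes the collision into $\binom{2N+1}2$ pair collisions. Factorization is thus restored by counting the radiation among the colliding objects and updating its state after each collision.
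\end{remark}

For a large class of solutions the law can be expressed through the measures \eqref{mu-limit} alone. Call $f\in\cS$ \emph{simple} if all atoms of $\sigma_f$ are simple, and call a solution simple if its transmission matrix is. This allows infinitely many solitons and a singular continuous $\kappa$, and it includes the solutions just mentioned. Let $\cM$ be the set of all measures
\[
\dd\mu=p^\dagger p\,\dd\sigma,
\]
where $\sigma$ is a finite positive measure on $\R$ and $p$ is a measurable field of unit rows. We write $\mu_k\Rightarrow\mu$ if $\mu_k\to\mu$ weakly and, for each atom $v$ of $\mu$, there are $v_k\to v$ with $\tr\mu_k(\{v_k\})\to\tr\mu(\{v\})$. The second condition says that each limiting soliton comes from one soliton.

\begin{theorem}\label{thm-S}
\begin{enumerate}
\item The incoming measures of simple solutions are exactly the elements of $\cM$. All simple solutions with the same incoming measure $\mu^-$ have the same outgoing measure $\mu^+=\fS\mu^-$. The map $\fS$ is a bijection of $\cM$, characterized by the identity of ordered product integrals
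\begin{equation}\label{S-law}
\overleftarrow{\prod_{v\in\R}}\Bigl(I-\frac{\ii\,\dd\mu^+(v)}{z-v+\frac\ii2\sigma(\{v\})}\Bigr)
=\overrightarrow{\prod_{v\in\R}}\Bigl(I-\frac{\ii\,\dd\mu^-(v)}{z-v+\frac\ii2\sigma(\{v\})}\Bigr),\qquad z\in\C_+ .
\end{equation}
\item On measures supported at $N$ points, $\fS$ is Manakov's $N$-soliton collision map. Every element of $\cM$ is a $\Rightarrow$-limit of finitely supported ones, and $\mu_k\Rightarrow\mu$ implies $\fS\mu_k\Rightarrow\fS\mu$.
\end{enumerate}
\end{theorem}

In \eqref{S-law} the arrow points towards increasing $v$; the products are defined in Section \ref{sec-product}. By (ii), radiation exchanges polarization exactly as a limit of many small solitons does. The existence statements above rest on the solution of an inverse problem.

\begin{theorem}\label{thm-range}
A function $f\in\cS$ is the transmission matrix of an $L^2$ potential if and only if it is \emph{primitive}, meaning that the only $g\in\cS_1$ with $\|\adj f\|\le|g|$ on $\C_+$ is $g=1$.
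\end{theorem}

\begin{remark}
We do not describe the scalar phase of the radiation, nor the shape of the solution inside an atom that is not simple. We also obtain no rate of convergence, whereas \cite{HLS} has rates under its hypotheses.
\end{remark}

The proof follows Manakov's idea of ordered products. The difficulty is to show that the part of a rough solution lying to the left of the ray $x=vt$ carries exactly the spectral data with velocity below $v$. For this we use the propagator of the Lax pair between two space-time points. It is entire in the spectral parameter and unitary on the real axis. A subharmonicity argument turns these facts into a bound that depends on the solution only through its mass (Lemma \ref{lem-key}). The bound treats all parts of the spectrum at once, and no Riemann--Hilbert problem is needed.

Several ingredients are classical. Proposition \ref{prop-factor} and the product formula are versions of theorems of Potapov \cite{Potapov} and Ginzburg \cite{Ginzburg64,Ginzburg67}; we prove them in the normalization that we need. The passage from unique refactorization to \eqref{YB} is the argument of \cite{Veselov,GV}. For inner functions, primitivity is the condition for multiplicity one in the theory of Sz.-Nagy and Foia\c s \cite{SzNF}. Inverse problems related to Theorem \ref{thm-range} are treated for nonlinear Fourier series in \cite{Tsai,ABOT}, and for the scalar defocusing operator in \cite{Chen}.

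Section 2 develops the direct scattering transform on $L^2$. Section 3 factorizes the transmission matrix. Section 4 contains the long-time analysis and proves Theorem \ref{thm-states}. Section 5 completes the proofs of Theorems \ref{thm-main} and \ref{thm-S} and gives examples. Appendix A constructs the potentials required by Theorem \ref{thm-range}.

\begin{remark}[Notation]
We write $z=\xi+\ii\eta\in\C_+$. The symbols $\dagger$, $\adj$ and $\|\cdot\|$ denote the adjoint, the adjugate and the operator norm. A contraction $f$ satisfies $\|\adj f\|\le1$, so its singular values are at least $|\det f|$. In $\C^{n+1}=\C\oplus\C^n$ we put $e_0=\binom10$ and $\iota=\binom0{I}$. Analytic functions converge locally uniformly. Weak convergence of measures is tested on bounded continuous functions, and vague convergence on compactly supported ones.
\end{remark}

\section{Direct scattering transform}

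We first collect the properties of $\cS$. We then construct the Jost solutions of an $L^2$ potential, and describe their behaviour under weak limits and Darboux transformations.

\subsection{Contractive analytic functions}

Let $f\in\cS$. By the maximum principle, $-1$ is never an eigenvalue of $f(z)$. The Herglotz representation \cite{GT} gives
\begin{equation}\label{herglotz}
\ii(I-f(z))(I+f(z))^{-1}=\frac12\int_\R\frac{\dd\nu_f(s)}{s-z},
\end{equation}
and $f\mapsto\nu_f$ is a bijection onto the finite nonnegative matrix measures. Hence $M(f)=\nu_f(\R)$. With $m(f)=\tr M(f)$ we have
\begin{equation}\label{mass-bound}
M(fg)=M(f)+M(g),\qquad\|f(z)-I\|\le m(f)/\eta .
\end{equation}

By the canonical factorization \cite[Chapter II]{Garnett}, every analytic $h\not\equiv0$ with $|h|\le1$ has a unique representation
\begin{equation}\label{canonical}
-\log|h(z)|=c\eta+\int_{\overline{\C_+}}K(z,\zeta)\,\dd\tau_h(\zeta),\qquad
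K(z,\zeta)=\begin{cases}\dfrac1{2\im\zeta}\log\Bigl|\dfrac{z-\bar\zeta}{z-\zeta}\Bigr|,&\zeta\in\C_+,\\[8pt] \eta/|z-\zeta|^2,&\zeta\in\R.\end{cases}
\end{equation}
Here $c\ge0$, and $\tau_h$ is a positive measure whose part in $\C_+$ is $\sum2\im\zeta_j\,\delta_{\zeta_j}$, summed over the zeros. The kernel is continuous in $\zeta\ne z$, and
\begin{equation}\label{K-int}
\int_\R K(\xi+\ii\eta,\zeta)\,\dd\xi=\pi\min(1,\eta/\im\zeta).
\end{equation}

For $f\in\cS$ put $\tau_f=\tau_{\det f}$. As $\eta\to\infty$ we have $-\eta\log|\det f(\ii\eta)|\to m(f)$ and $\eta K(\ii\eta,\zeta)\to1$. Fatou's lemma shows that $c=0$ and that $\tau_f$ is finite. Dominated convergence then shows that its total mass is $m(f)$. This proves \eqref{det}, and $\sigma_f$ is the image of $\tau_f$ under $\zeta\mapsto\re\zeta$. Conversely, the product in \eqref{det} lies in $\cS_1$ whenever its total mass is finite. Note that $\tau_{fg}=\tau_f+\tau_g$, and that $\tau_f=0$ forces $f=I$.

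If $f\in\cS$ and $f(\zeta)\gamma=0$, then $fb_{\zeta,\gamma}^{-1}\in\cS$ by the maximum principle. Consequently, if $\det f$ is a finite Blaschke product, then $f$ is a product of elementary factors, with the zeros in any prescribed order. We call such an $f$ a \emph{finite product}.

\begin{lemma}\label{lem-compact}
\begin{enumerate}
\item A sequence $f_k\in\cS$ with bounded masses has a subsequence converging to some $f\in\cS$. Along it, $\tau_{f_k}\to\tau_f$ and $\sigma_{f_k}\to\sigma_f$ vaguely, and $m(f)\le\liminf m(f_k)$. If $m(f_k)\to m(f)$, these measures converge weakly and $M(f_k)\to M(f)$.
\item Every $f\in\cS$ is a limit of finite products $f_k$ with $M(f_k)=M(f)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take a vague limit of $\nu_{f_k}$ in \eqref{herglotz}. This gives $f$ and the statements on $m$ and $M$. The measures $\tau_{f_k}$ live in a fixed strip $0\le\im\zeta\le C$. Let $\tau'$ be a vague limit point. It agrees with $\tau_f$ in $\C_+$ by Hurwitz's theorem. For $\eta>C$, the function $K(z,\cdot)$ is continuous on the strip and vanishes at infinity. So the restrictions of $\tau'$ and $\tau_f$ to $\R$ have the same Poisson integral, and $\tau'=\tau_f$. This proves (i).

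For (ii), approximate $\nu_f$ weakly by finitely supported measures with the same total mass. The corresponding functions are rational and unitary on $\R$.
\end{proof}

\begin{lemma}\label{lem-divide}
Let $g_1,g_2\in\cS_1$.
\begin{enumerate}
\item Let $\Phi$ be a meromorphic matrix function with $\|g_1\Phi\|\le1$ and $\|g_2\Phi\|\le1$. If $\tau_{g_1}\perp\tau_{g_2}$, then $\|\Phi\|\le1$.
\item Suppose that $|g_1(z)|\le|g_2(z)|\ee^{C(\xi)\eta}$ for $\xi$ in an open interval $J$, with $C$ locally bounded. Then $\tau_{g_1}\ge\tau_{g_2}$ on $\{\re\zeta\in J\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $h=w_1^\dagger\Phi w_2\not\equiv0$, with unit vectors $w_1,w_2$. Then $\tau_{hg_1}+\tau_{g_2}=\tau_{hg_2}+\tau_{g_1}$. Mutual singularity gives $\tau_{hg_1}\ge\tau_{g_1}$, so $|hg_1|\le|g_1|$.

(ii) The assertion about zeros is clear. By \eqref{canonical} and \eqref{K-int}, the measures $-\pi^{-1}\log|g_j(\xi+\ii\eta)|\,\dd\xi$ converge vaguely to $\tau_{g_j}|_\R$ as $\eta\downarrow0$. This gives the assertion on $J$.
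\end{proof}

\subsection{Jost solutions}

System \eqref{AB} is the spectral problem
\begin{equation}\label{U}
\Psi_x=U\Psi,\qquad U=\begin{pmatrix}\ii z&q\\-q^\dagger&0\end{pmatrix}.
\end{equation}
Let $E(x,y)$ be its propagator from $y$ to $x$. Then $\det E(x,y)=\ee^{\ii z(x-y)}$. Since $U+U^\dagger\le0$, the matrix $E(x,y)$ is a contraction for $x\ge y$.

\begin{lemma}\label{lem-Jost}
For $q\in L^2$, the limits
\[
L(x)=\lim_{y\to-\infty}E(x,y)\iota,\qquad R(x)=\lim_{y\to+\infty}\iota^\dagger E(y,x)
\]
exist and are contractions, analytic in $z$. The function $a=a[q]=R(x)L(x)$ lies in $\cS$, and
\begin{equation}\label{Jost-limits}
M(a)=\int_\R q^\dagger q\,\dd x,\qquad L(-\infty)=\iota,\quad L(+\infty)=\iota a,\quad R(+\infty)=\iota^\dagger,\quad R(-\infty)=a\iota^\dagger .
\end{equation}
A solution of \eqref{U} bounded near $-\infty$ has the form $Lc$, and a solution of $\Psi_x=-\Psi U$ bounded near $+\infty$ has the form $cR$, with $c$ independent of $x$.
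\end{lemma}

\begin{proof}
Let $\binom BA$ be either $E(\cdot,y)\iota$, or a solution of norm at most one on $\R$, in which case we set $y=-\infty$. In both cases
\[
B(x)=\int_y^x\ee^{\ii z(x-s)}q(s)A(s)\,\dd s\qquad(x\ge y).
\]
So $|B|$ is bounded by the convolution of $|q|$ with $\ee^{-\eta x}\one_{x>0}$, which vanishes at $\pm\infty$. Young's inequality gives
\begin{equation}\label{A-var}
\int_y^x\|A_x\|\le\eta^{-1}\|q\|^2_{L^2(y,x)} .
\end{equation}
Hence $E(y,y')\iota-\iota\to0$ as $y'<y\to-\infty$. Applying the contraction $E(x,y)$ shows that $L$ exists. The same bounds give the limits of $L$ and show that $a\in\cS$. They also show that a bounded solution $\Psi$ tends to some $\iota c$ at $-\infty$, and then $\Psi(x)=\lim E(x,y)\Psi(y)=L(x)c$.

At $z=\ii\eta$ we have $A=I+O(1/\eta)$ uniformly in $x$, so
\[
\eta(I-a(\ii\eta))=\iint_{s<x}\eta\,\ee^{-\eta(x-s)}q^\dagger(x)q(s)A(s)\,\dd s\,\dd x\longrightarrow\int_\R q^\dagger q\,\dd x .
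\]
Finally, $R(-x)^\top$ is the solution $L$ of the potential $-\bar q(-x)$, and $RL$ is independent of $x$.
\end{proof}

Observe that $\iota^\dagger E(x,y)\iota=a[q\one_{(y,x)}]$. Define a row $\ell$ and a column $r$ by
\[
\ell(x)w=\det\bigl(w,L(x)\bigr),\qquad w^\top r(x)=\det\begin{pmatrix}w^\top\\R(x)\end{pmatrix},\qquad w\in\C^{n+1},
\]
and put $d=\det a$. Then $\ell L=0$ and $Rr=0$. By the Cauchy--Binet formula, $\ell r=d$, and $|\ell|$, $|r|$ are the products of the singular values of $L$, $R$. In particular $0<|\ell|,|r|\le1$. The definitions give
\begin{equation}\label{r-l}
E(x,y)r(y)=\ee^{\ii z(x-y)}r(x),\quad \ell(x)E(x,y)=\ee^{\ii z(x-y)}\ell(y),\quad r(+\infty)=e_0,\quad r(-\infty)=d\,e_0 .
\end{equation}
When $d\ne0$, the columns of $(r,L)$ form a basis. Testing on this basis yields
\begin{equation}\label{resolution}
L\adj(a)R+r\ell=d\,I .
\end{equation}

The next lemma says that mass which escapes to $+\infty$ or $-\infty$ leaves behind a left or a right factor.

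\begin{lemma}\label{lem-weak}
Suppose that $q_k\rightharpoonup u$ in $L^2$ and $a[q_k]\to f$. Along a subsequence there are $F,G\in\cS$ such that, for every $x$,
\[
L[q_k](x)\to L[u](x)G,\qquad R[q_k](x)\to FR[u](x),\qquad r[q_k](x)\to r[u](x)\det F,\qquad f=F\,a[u]\,G .
\]
Moreover, $L$, $R$ and $a$ depend continuously on the potential in the norm of $L^2$.
\end{lemma}

\begin{proof}
The propagators are bounded in $H^1_{\rm loc}$. Passing to the limit in their integral equation shows that they converge to the propagator of $u$. By Montel's theorem we may assume that $L[q_k](0)$ converges. Then $L[q_k](x)$ converges to a contractive solution for $u$, which is $L[u]G$ by Lemma \ref{lem-Jost}. Letting $x\to-\infty$ and using \eqref{A-var}, we see that $G\in\cS$. The argument for $R$ is the same.

If $q_k\to u$ in norm and $f$ is any limit point of $a[q_k]$, then $m(F)+\|u\|_{L^2}^2+m(G)=m(f)\le\|u\|^2_{L^2}$. Hence $F=G=I$.
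\end{proof}

\begin{lemma}\label{lem-primitive}
For every $q\in L^2$, the function $a[q]$ is primitive.
\end{lemma}

\begin{proof}
The number $\|\adj a\|$ is the largest factor by which $a$ multiplies $(n-1)$-dimensional volume. The hyperplanes $\operatorname{ran}L(0)$ and $(\ker R(0))^\perp$ contain a common subspace $Z$ of dimension $n-1$. The map $L(0):L(0)^{-1}Z\to Z$ multiplies volume by at least $|\ell(0)|$, and $R(0)|_Z$ by at least $|r(0)|$. For $y>0$, \eqref{r-l} therefore gives
\[
\|\adj a\|\ge|r(0)||\ell(0)|\ge\ee^{-2y\eta}|r(y)||\ell(-y)|\ge\ee^{-2y\eta}|g_y|,\qquad
g_y=\det a[q\one_{(y,\infty)}]\,\det a[q\one_{(-\infty,-y)}].
\]
The last step keeps only the first components of $r$ and $\ell$. If $\|\adj a\|\le|g|$, then Lemma \ref{lem-divide}(ii) gives $m(g)\le m(g_y)=\int_{|x|>y}|q|^2\,\dd x$. Let $y\to\infty$.
\end{proof}

\subsection{Darboux transformations}

We need the standard dressing transformation (see \cite{TU}) for $L^2$ potentials. Formula \eqref{BP} is also used for vectors in $\C^{n+1}$.

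\begin{lemma}\label{lem-Darboux}
Let $q\in L^2$ and $\zeta=v+\ii\omega\in\C_+$. Let $\psi=\binom{\psi_0}{\psi_1}\ne0$ solve \eqref{U} at $z=\zeta$.
\begin{enumerate}
\item The matrix $T(x)=b_{\zeta,\psi(x)}$ maps solutions of \eqref{U} to solutions for the potential $\tilde q=q-2\omega\psi_0\psi_1^\dagger/|\psi|^2$. Moreover
\begin{equation}\label{Darboux-mass}
|\tilde q|^2=|q|^2-2\omega\,\partial_x\bigl(|\psi_0|^2/|\psi|^2\bigr),
\end{equation}
so $\tilde q\in L^2$.
\item Let $d(\zeta)\ne0$, $\beta\in\C^n\setminus\{0\}$ and $\psi=\ee^{\ii\zeta x}r(x;\zeta)-L(x;\zeta)\beta$. Then
\[
\tilde L=TL,\qquad\tilde r=Tr,\qquad\tilde a=b_{\zeta,a(\zeta)\beta}\,a,\qquad
\ee^{\ii\zeta x}\tilde r(x;\zeta)=\tilde L(x;\zeta)\beta .
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\Pi=\psi\psi^\dagger/|\psi|^2$ and $\Lambda=e_0e_0^\dagger$, so that $\tilde U=U-2\omega[\Lambda,\Pi]$. Differentiation gives
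\[
\Pi_x=U(\zeta)\Pi-\Pi U(\bar\zeta)+2\omega\Pi\Lambda\Pi=\tilde U(\bar\zeta)\Pi-\Pi U(\bar\zeta).
\]
Thus the rational function $T_x-\tilde UT+TU$ has no pole at $\bar\zeta$. It vanishes at infinity, so it is zero. The upper left entry of the displayed identity is \eqref{Darboux-mass}.

In case (ii), \eqref{Jost-limits} and \eqref{r-l} give $T(-\infty)=\diag\bigl(\frac{z-\zeta}{z-\bar\zeta},I\bigr)$ and $T(+\infty)=\diag(1,b_{\zeta,a(\zeta)\beta})$. Lemma \ref{lem-Jost} then identifies $\tilde L$ and $\tilde a$. When $\det\tilde a(z)\neq0$, every solution vanishing at $+\infty$ is a multiple of $\ee^{\ii zx}\tilde r$, and this identifies $\tilde r$. The last relation is $T(x;\zeta)\psi(x)=0$.
\end{proof}

\section{Factorization of the transmission matrix}

We now order the factors of a function in $\cS$ by velocity, and relate the result to matrix measures. No dynamics is involved in this section.

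\subsection{Factors with prescribed determinants}

\begin{prop}\label{prop-factor}
Let $f\in\cS$, and let $\Omega_1,\dots,\Omega_N$ be a Borel partition of $\overline{\C_+}$. There is a unique factorization $f=f_1\cdots f_N$ in $\cS$ with $\tau_{f_j}=\tau_f|_{\Omega_j}$.

Suppose also that the relative boundaries of the $\Omega_j$ are $\tau_f$-null. If $f^{(k)}\to f$ and $m(f^{(k)})\to m(f)$, then the factors of $f^{(k)}$ and their mass matrices converge to those of $f$.
\end{prop}

\begin{proof}
By induction it suffices to take $N=2$. Given two factorizations $f_1f_2=f_1'f_2'$, put $\Phi=f_2'f_2^{-1}=(f_1')^{-1}f_1$. Then $\|\Phi\det f_j\|\le1$ for $j=1,2$, so $\Phi\in\cS$ by Lemma \ref{lem-divide}(i). Since $\det\Phi=1$, we get $\Phi=I$.

Suppose that the boundaries are null and that each $f^{(k)}$ has the factorization. By Lemma \ref{lem-compact}(i), $\tau_{f^{(k)}}|_{\Omega_j}\to\tau_f|_{\Omega_j}$ weakly, and any limit point of the factors is the required factorization of $f$. Finite products can be factored, so Lemma \ref{lem-compact}(ii) gives existence in this case. For general $\Omega_1$, approximate it in $\tau_f$-measure by sets with null boundary, and again take a limit point of the factors. The convergence statement now follows from uniqueness and Lemma \ref{lem-compact}(i).
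\end{proof}

We identify a set $J\subset\R$ with $\{\re\zeta\in J\}$. For an interval $J$, let $J_<$ and $J_>$ be the parts of $\R$ to its left and right. Proposition \ref{prop-factor} defines
\begin{equation}\label{two-orders}
f=f^+_{J_>}\,f^+_J\,f^+_{J_<}=f^-_{J_<}\,f^-_J\,f^-_{J_>}.
\end{equation}
By uniqueness, for every partition $J_1<\dots<J_N$ into intervals,
\begin{equation}\label{N-orders}
f=f^+_{J_N}\cdots f^+_{J_1}=f^-_{J_1}\cdots f^-_{J_N}.
\end{equation}
Together with \eqref{mass-bound}, this gives
\begin{equation}\label{J-cont}
\|f^\pm_J(z)-f^\pm_{J'}(z)\|\le\sigma_f(J\triangle J')/\eta .
\end{equation}
The set functions $\mu_f^\pm(J)=M(f_J^\pm)$ are additive and nonnegative, with trace $\sigma_f(J)$. They therefore extend to Borel measures with trace $\sigma_f$.

\subsection{Product integrals}\label{sec-product}

For $f\in\cS$ and $v\in\R$ we have
\begin{equation}\label{expansion}
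\Bigl\|f(z)-I+\frac{\ii M(f)}{z-v}\Bigr\|\le C_\eta\Bigl(m(f)^2+\int_\R\min(|s-v|,1)\,\dd\sigma_f(s)\Bigr).
\end{equation}
Indeed, let $f=\prod_j(I+X_j)$ be a finite product, with $X_j=-\ii M_j/(z-\bar\zeta_j)$. Telescoping and \eqref{mass-bound} give $\|f-I-\sum X_j\|\le m(f)^2/\eta^2$. Replacing each $\bar\zeta_j$ by $v$ costs at most the right side of \eqref{expansion}, because $2\im\zeta_j=\tr M_j$. The general case follows from Lemma \ref{lem-compact}.

Let $\mu$ be a finite nonnegative matrix measure whose atoms have rank one, and let $\sigma=\tr\mu$. Call a sequence of finite partitions of $\R$ into intervals \emph{fine} if
\[
{\sum_J}'\varepsilon_J\to0,\qquad\varepsilon_J=\sigma(J)^2+\sigma(J)\min(|J|,1),
\]
where the prime omits the intervals that are points. Such sequences exist, since the large atoms can be taken as separate intervals. Choose $v_J\in J$ and put
\[
B_J(z)=I-\frac{\ii\mu(J)}{z-v_J+\frac\ii2\sigma(J)} .
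\]
This matrix is normal. Its eigenvalues are convex combinations of $1$ and a Blaschke factor, so it is a contraction. The products in \eqref{S-law} are defined as the limits of the ordered products of the $B_J$ along fine partitions.

\begin{prop}\label{prop-product}
Each of the maps $f\mapsto\mu_f^-$ and $f\mapsto\mu^+_f$ is a bijection from the simple elements of $\cS$ onto the finite nonnegative matrix measures whose atoms have rank one. The inverses are the right and the left side of \eqref{S-law}, respectively. If $f_k$ and $f$ are simple and $\mu^-_{f_k}\Rightarrow\mu^-_f$, then $\mu^+_{f_k}\Rightarrow\mu_f^+$.
\end{prop}

\begin{proof}
We treat $\mu^-$; the other order is identical. Let $f$ be simple and $\mu=\mu_f^-$. If $J$ is a point, then $f_J^-$ is $I$ or an elementary factor, so $f_J^-=B_J$. Otherwise $\|f_J^--B_J\|\le C_\eta\varepsilon_J$ by \eqref{expansion}. Telescoping in \eqref{N-orders} proves the product formula, and hence injectivity.

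Next suppose that $f_k$ are simple and $\mu^-_{f_k}\Rightarrow\mu$, and let $f$ be a limit point of $f_k$. By Lemma \ref{lem-compact}, $\sigma_f=\tr\mu$ and the masses converge. For each atom $v$ of $\sigma_f$, the point $v+\frac\ii2\sigma_f(\{v\})$ is a limit of zeros of $\det f_k$, and so is a zero of $\det f$. This zero accounts for the whole atom, so $f$ is simple. By Proposition \ref{prop-factor}, $\mu^\pm_{f_k}(J)\to\mu_f^\pm(J)$ along the subsequence whenever the endpoints of $J$ are not atoms. Thus $\mu_f^-=\mu$. Injectivity shows that the limit point is unique, which proves the last assertion.

It remains to approximate a given $\mu$. In a fine partition, keep the intervals that are points. On each other interval $J$, diagonalize $\mu(J)$, and replace $\mu|_J$ by at most $n$ atoms of rank one at distinct points of $J$. The resulting measures satisfy $\mu_k\Rightarrow\mu$, and each equals $\mu^-_{f_k}$ for a simple finite product $f_k$. The previous paragraph gives surjectivity.
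\end{proof}

\begin{prop}\label{prop-rank}
Let $f\in\cS$, fix a sign, and put $H=\dd\mu_f^\pm/\dd\sigma_f$.
\begin{enumerate}
\item If $f$ is primitive, then $H$ has rank one almost everywhere with respect to the non-atomic part $\sigma^c$ of $\sigma_f$.
\item If $H$ has rank one $\sigma_f$-almost everywhere, then $f$ is primitive.
\end{enumerate}
\end{prop}

\begin{proof}
Write $\mu$, $\sigma$, $f_J$ for $\mu_f^\pm$, $\sigma_f$, $f_J^\pm$. Since $H\ge0$ and $\tr H=1$, the matrix $H$ has rank one exactly when $\|H\|=1$.

(i) Fix $z$ and take fine partitions. By \eqref{expansion},
\[
\adj f_J=I-\ii\,\frac{\sigma(J)I-\mu(J)}{z-v_J}+O(\varepsilon_J).
\]
The numerator is Hermitian, with least eigenvalue $\sigma(J)-\|\mu(J)\|\ge\int_J(1-\|H\|)\,\dd\sigma^c$. Hence
\[
\|\adj f_J\|\le\exp\Bigl(-K(z,v_J)\int_J(1-\|H\|)\,\dd\sigma^c+C\varepsilon_J\Bigr).
\]
Multiply these bounds, using $\|\adj f_J\|\le1$ when $J$ is a point, and pass to the limit. We obtain $\|\adj f\|\le|g|$, where $g\in\cS_1$ has $\tau_g=(1-\|H\|)\sigma^c$. So this measure vanishes.

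(ii) Suppose that $\|\adj f\|\le|g|$. Then $|\det f|\le|g|$, so $\sigma_g\le\sigma$. Write \eqref{two-orders} as $f=Ff_JG$. We have
\[
\det(FG)\adj f_J=G\adj(f)F,
\]
and the norm of this matrix is at most $|g|\le|g_J|$. Lemma \ref{lem-divide}(i), applied to $\adj f_J/g_J$, gives $\|\adj f_J\|\le|g_J|$. Comparing the terms of order $1/\eta$ at $z=\ii\eta$ yields
\[
\sigma_g(J)\le\sigma(J)-\|\mu(J)\| .
\]
Differentiation with respect to $\sigma$ along centred intervals gives $\dd\sigma_g/\dd\sigma\le1-\|H\|=0$. Thus $g=1$.
\end{proof}

\section{Long-time asymptotics for $L^2$ solutions}

Let $q$ solve \eqref{CNLS}, and put $m=\|q_0\|_{L^2}^2$. We show that, as $t\to\pm\infty$, the flow separates in space the factors \eqref{N-orders} of $a=a[q_0]$.

\subsection{A uniform bound for the space-time propagator}

Equation \eqref{CNLS} is the compatibility condition of \eqref{U} and
\[
\Psi_t=V\Psi,\qquad V=-\frac z2U+\frac\ii2\begin{pmatrix}qq^\dagger&q_x\\q_x^\dagger&-q^\dagger q\end{pmatrix}.
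\]
Suppose first that $q_0\in H^\infty$. For $P=(x,t)$ and $P'=(x',t')$, let $E(P,P')$ be the joint propagator from $P'$ to $P$. It is entire in $z$ and unitary for real $z$, and
\[
\det E(P,P')=\ee^{\ii\theta},\qquad\theta=z(x-x')-\tfrac12z^2(t-t'),\qquad\im\theta=\eta\bigl(x-x'-\xi(t-t')\bigr).
\]
As $|x|\to\infty$, the matrix $V$ tends to $\diag(-\ii z^2/2,0)$, locally uniformly in $t$. The limits defining $L$ and $R$ therefore give
\[
L(P)=E(P,P')L(P'),\qquad R(P')=R(P)E(P,P'),\qquad E(P,P')r(P')=\ee^{\ii\theta}r(P).
\]
In particular $a=RL$ is conserved. Multiplying \eqref{resolution} at $P'$ by $E(P,P')$, we find
\begin{equation}\label{N}
d\,E(P,P')=\mathcal N(P,P'),\qquad\text{where}\quad
\mathcal N(P,P'):=L(P)\adj(a)R(P')+\ee^{\ii\theta}r(P)\ell(P').
\end{equation}

Now let $q_0\in L^2$, and approximate it by $H^\infty$ data. By Lemma \ref{lem-weak}, $a$ is still conserved, and $\mathcal N$ and $d$ are the limits of their smooth counterparts. By Hurwitz's theorem, $\mathcal N$ vanishes at every zero $\zeta$ of $d$. Take $P'=(0,0)$ and apply $\mathcal N$ to a vector $w$ with $\ell(P';\zeta)w=1$. This gives a \emph{norming vector} $\beta\ne0$, independent of $(x,t)$, such that
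\begin{equation}\label{norming}
\ee^{\ii\zeta x-\ii\zeta^2t/2}\,r(x,t;\zeta)=L(x,t;\zeta)\beta .
\end{equation}

\begin{lemma}\label{lem-key}
Let $q_0\in L^2$, $\xi\in\R$ and $\delta>0$. Suppose that $x-x'-s(t-t')\ge0$ whenever $|s-\xi|\le2\delta$. Then, for $z=\xi+\ii\eta$ and all $\eta>0$,
\[
\|\mathcal N(P,P';z)\|\le|d(z)|\,\ee^{C\eta},\qquad C=\frac2\delta\Bigl(\log2+\frac{2m}\delta\Bigr).
\]
\end{lemma}

\begin{proof}
By approximation we may assume that $q_0\in H^\infty$. Let $w=\log^+\|E(P,P')\|$ in $\C_+$, and $w=0$ in the closed lower half-plane. Since $E$ is entire and unitary on $\R$, the function $w$ is continuous and subharmonic on $\C$.

On the half-strip $|\re z-\xi|\le2\delta$, $\im z>0$, we have $|\ee^{\ii\theta}|\le1$. There \eqref{N} gives $w\le\log2-\log|d|$. By \eqref{K-int}, the integral of $-\log|d|$ over any horizontal line is at most $\pi m$. The mean value inequality on discs of radius $\delta$ now gives
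\[
w(z)\le C_0:=\log2+2m/\delta\qquad\text{for }|\re z-\xi|\le\delta .
\]
This proves the lemma for $\eta\ge\delta$. For $\eta<\delta$, use the upper half-disc with centre $\xi$ and radius $\delta$. The function $w$ vanishes on its diameter. The harmonic measure of its arc at $\xi+\ii\eta$ is $\frac4\pi\arctan(\eta/\delta)$. Hence $w(\xi+\ii\eta)\le2C_0\eta/\delta$.
\end{proof}

\subsection{Separation of the clusters}

Fix $v\in\R$ and a sequence $t_k\to\pm\infty$. By Lemma \ref{lem-weak}, along a subsequence,
\begin{equation}\label{ray-limit}
\begin{gathered}
q(vt_k+\cdot,t_k)\rightharpoonup u,\qquad a=F\,a[u]\,G,\\
L(vt_k+x,t_k)\to L[u](x)G,\qquad R(vt_k+x,t_k)\to FR[u](x).
\end{gathered}
\end{equation}

\begin{prop}\label{prop-ray}
If $t_k\to+\infty$, then $\tau_G=\tau_a$ on $\{\re\zeta<v\}$ and $\tau_F=\tau_a$ on $\{\re\zeta>v\}$. If $t_k\to-\infty$, the two regions are exchanged.
\end{prop}

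\begin{proof}
Let $t_k\to+\infty$, $\xi<v$ and $\delta=|v-\xi|/4$. Take $P=(vt_k+x,t_k)$ and $P'=(y,0)$, with $x,y$ fixed. For large $k$ Lemma \ref{lem-key} applies, and $\ee^{\ii\theta}\to0$. Hence
\[
\|L[u](x)\,G\adj(a)\,R(y,0)\|\le|d|\,\ee^{C\eta}.
\]
The constant does not depend on $x$ or $y$. Let $x\to-\infty$ and $y\to+\infty$, and take determinants. This gives $|\det G|\le|d|\,\ee^{nC\eta}$. By Lemma \ref{lem-divide}(ii), $\tau_G\ge\tau_a$ on $\{\re\zeta<v\}$. The reverse inequality holds because $G$ is a factor of $a$.

For $\xi>v$, exchange $P$ and $P'$. We get $\|L(y,0)\adj(a)FR[u](x)\|\le|d|\,\ee^{C\eta}$. Letting $y\to-\infty$ and $x\to+\infty$ gives the statement on $F$ in the same way. If $t_k\to-\infty$, the first choice of points is admissible for $\xi>v$, and the second for $\xi<v$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-states} and of Theorem \ref{thm-main}(i)]
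Put $\sigma=\sigma_a$, and let $a^\pm_J$ denote the factors \eqref{two-orders}. We consider $t\to+\infty$. Suppose that $v$ is not an atom. By Proposition \ref{prop-ray}, $F$ and $G$ carry the whole mass of $a$, so $u=0$. By uniqueness, $F=a^+_{(v,\infty)}$ and $G=a^+_{(-\infty,v)}$. These limits do not depend on the subsequence, so
\begin{equation}\label{L-limit}
L(vt,t)\to\iota\,a^+_{(-\infty,v)},\qquad R(vt,t)\to a^+_{(v,\infty)}\,\iota^\dagger .
\end{equation}
This proves the convergence of the clusters for half-lines.

Let $J=(v_1,v_2)$, and let $E_t$ be the spatial propagator from $v_1t$ to $v_2t$ at time $t$. It is a contraction, and $E_tL(v_1t,t)=L(v_2t,t)$. By \eqref{L-limit},
\[
a[q(\cdot,t)\one_{tJ}]\,a^+_{(-\infty,v_1)}=\iota^\dagger E_t\iota\,a^+_{(-\infty,v_1)}\longrightarrow a^+_{(-\infty,v_2)}=a_J^+\,a^+_{(-\infty,v_1)} .
\]
Hence $a[q(\cdot,t)\one_{tJ}]\to a_J^+$. For $t\to-\infty$ the region $x<vt$ is the region $x/t>v$, and the same proof gives $a_J^-$. The extension to all intervals is \eqref{J-cont}.

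The pieces of $q(\cdot,t)$ corresponding to $J_<$, $J$, $J_>$ have total mass $m$, and so do their three limits. By lower semicontinuity, each of the three masses converges. Lemma \ref{lem-compact}(i) and \eqref{Jost-limits} then give
\[
\int_{x/t\in J}q^\dagger q\,\dd x\longrightarrow M(a_J^\pm)=\mu_a^\pm(J).
\]
This holds for all bounded or unbounded intervals whose endpoints are not atoms. So \eqref{mu-limit} holds with $\mu^\pm=\mu_a^\pm$. The statement on the rank follows from Lemma \ref{lem-primitive} and Proposition \ref{prop-rank}(i).
\end{proof}

\subsection{Positions and phases of the solitons}

\begin{proof}[Proof of Theorem \ref{thm-main}(ii)]
Let $\zeta=v+\ii\omega$. In \eqref{ray-limit} we may assume that $\ee^{\ii|\zeta|^2t_k/2}\to c$. Since $v\zeta-\zeta^2/2=|\zeta|^2/2$, relation \eqref{norming} becomes
\begin{equation}\label{norming-limit}
c\,\ee^{\ii\zeta x}\,r[u](x;\zeta)\det F(\zeta)=L[u](x;\zeta)\,G(\zeta)\beta .
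\end{equation}
The simple zero $\zeta$ belongs to exactly one of $F$, $a[u]$, $G$. Suppose that it does not belong to $a[u]$. Then $u=0$ by Proposition \ref{prop-ray}. The two sides of \eqref{norming-limit} are then orthogonal, so both vanish. This gives $\det F(\zeta)=\det G(\zeta)=0$, a contradiction.

Hence $a=F\,a[u]\,G$ is the factorization \eqref{two-orders} for $J=\{v\}$, and $\|u\|_{L^2}^2=2\omega$. In particular the vector
\begin{equation}\label{gamma}
\gamma=\gamma^\pm=\frac{G(\zeta)\beta}{\det F(\zeta)}
\end{equation}
depends only on the sign of $t_k$. Applying $R[u]$ to \eqref{norming-limit} gives $a[u](\zeta)\gamma=0$, so $a[u]=b_{\zeta,\gamma}$.

We now compute $u$. The solution $\psi=\ee^{\ii\zeta x}r[u]=\bar cL[u]\gamma$ tends to $\bar c\,\iota\gamma$ at $-\infty$, and is asymptotic to $\ee^{\ii\zeta x}e_0$ at $+\infty$. By \eqref{Darboux-mass}, its Darboux transform has mass $\|u\|^2_{L^2}-2\omega=0$. Therefore $u=2\omega\psi_0\psi_1^\dagger/|\psi|^2$, and \eqref{U} reads
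\[
\partial_x\psi_0=\Bigl(\ii\zeta+2\omega\frac{|\psi_1|^2}{|\psi|^2}\Bigr)\psi_0,\qquad
\partial_x\psi_1=-2\omega\frac{|\psi_0|^2}{|\psi|^2}\psi_1 .
\]
It follows that $\psi_1/\psi_0=\ee^{-\ii\bar\zeta x}\alpha$ for a constant vector $\alpha$, and then that $\psi_1=\bar c\gamma/(1+\ee^{2\omega x}|\alpha|^{-2})$. The behaviour at $+\infty$ forces $\alpha=\bar c\gamma/|\gamma|^2$. Thus $u=c\,q_{\zeta,\gamma}(\cdot,0)$, which is also the limit of $q_{\zeta,\gamma}(vt_k+\cdot,t_k)$ in $L^2$.

Finally, weak convergence and Theorem \ref{thm-states} give, for every $\varepsilon>0$,
\[
\limsup_k\int_{|x|\le\varepsilon|t_k|}|q(vt_k+x,t_k)-u(x)|^2\,\dd x\le\sigma([v-\varepsilon,v+\varepsilon])-2\omega .
\]
The right side tends to zero with $\varepsilon$. Since the sequence $t_k$ was arbitrary, the assertion follows.
\end{proof}

\section{Collisions of solitons and radiation}

We now derive the collision law. We use Theorem \ref{thm-range}, whose proof in Appendix A does not depend on this section.

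\subsection{Factorization and the Yang--Baxter equation}

\begin{proof}[Proof of Theorem \ref{thm-main}(iii) and (iv)]
A step preserves the product of the list and the determinant of each cluster. By \eqref{N-orders} the initial product is $a$. After $\binom N2$ steps the order is reversed. By Proposition \ref{prop-factor}, the list is then $a^+_{J_N},\dots,a^+_{J_1}$.

Suppose that the list contains a soliton, and write its product as $F\,b_{\zeta,\gamma}\,G$. The vector
\begin{equation}\label{invariant}
\det F(\zeta)\,G(\zeta)^{-1}\gamma
\end{equation}
spans the kernel of the product at $\zeta$. A step that does not involve the soliton leaves $F$ and $G$ unchanged. The rules \eqref{R-gamma} say exactly that the other steps preserve \eqref{invariant}. In particular, the new elementary factor is $b_{\zeta,\tilde\gamma}$. By \eqref{gamma}, the vector \eqref{invariant} equals $\beta$ for both the incoming and the outgoing list. So $\gamma^-$ is carried to $\gamma^+$, which proves (iii).

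Both sides of the first identity in \eqref{YB} rewrite a product of three factors in the reverse order, and both preserve the determinants and the vectors \eqref{invariant}. They agree by uniqueness. The second identity follows in the same way.

Let $f,g$ be the neighbours in one of the steps. Then $\|\adj a\|\le\|\adj(fg)\|$, so $fg$ is primitive. By Theorem \ref{thm-range} it is the transmission matrix of a solution. By (i), this solution has incoming clusters $f,g$ and outgoing clusters $\tilde f,\tilde g$. If the pair contains solitons, we must also prescribe their vectors. In that case, first split their zeros off $fg$ as left factors, and apply Theorem \ref{thm-range} to the remaining factor. Then restore the zeros by Lemma \ref{lem-Darboux}(ii), with the norming vectors \eqref{invariant} of the list $f,g$.
\end{proof}

The intermediate lists in Theorem \ref{thm-main}(iii) can be observed in the flow when the clusters start far apart.

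\begin{prop}\label{prop-intermediate}
Let $f_j=a[u_j]$, $1\le j\le N$, have velocity measures carried by disjoint compact intervals $J_j$. Fix $x_1>\dots>x_N$, and let $q^\lambda$ be the solution with initial datum
\[
\sum_j\bigl(u_j\one_{(-\sqrt\lambda,\sqrt\lambda)}\bigr)(x-\lambda x_j).
\]
Let $t>0$ be such that the sets $x_j+tJ_j$ lie in disjoint bounded open intervals $Y_j$. List these from right to left as $Y_{j_1},\dots,Y_{j_N}$. Then the limits $g_j=\lim_{\lambda\to\infty}a[q^\lambda(\cdot,\lambda t)\one_{\lambda Y_j}]$ exist, and
\[
\det g_j=\det f_j,\qquad g_{j_1}\cdots g_{j_N}=f_1\cdots f_N .
\]
\end{prop}

\begin{proof}
The propagator across a long interval on which the potential vanishes tends to $\iota\iota^\dagger$. Hence $a[q^\lambda]\to f:=f_1\cdots f_N$. Likewise $R(\lambda x',0)\to f_1\cdots f_{j-1}\iota^\dagger$ for $x'$ slightly larger than $x_j$.

Let $y$ lie outside all the sets $x_j+tJ_j$. Apply Lemma \ref{lem-weak} to a subsequence of $q^\lambda(\lambda y+\cdot,\lambda t)$, obtaining $f=F\,a[u]\,G$. If $x_j+tJ_j$ lies to the left of $y$, choose $x'$ as above so that $x'+tJ_j$ does too. Apply Lemma \ref{lem-key} with $P=(\lambda y+x,\lambda t)$ and $P'=(\lambda x',0)$. As in Proposition \ref{prop-ray}, we get
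\[
\|G(f_j\cdots f_N)^{-1}\|\le\ee^{C\eta}\qquad\text{for }\xi<(y-x')/t .
\]
Hence $\tau_G\ge\tau_{f_j}$. Symmetrically, $\tau_F\ge\tau_{f_j}$ if $x_j+tJ_j$ lies to the right of $y$. So $u=0$, and $F$, $G$ are determined by Proposition \ref{prop-factor}. Use this at the endpoints of $Y_j$, and argue as after \eqref{L-limit}.
\end{proof}

\subsection{The continuum limit of Manakov's law}

\begin{proof}[Proof of Theorem \ref{thm-S}]
By Propositions \ref{prop-product} and \ref{prop-rank}, each of the maps $f\mapsto\mu_f^\pm$ is a bijection from the simple primitive elements of $\cS$ onto $\cM$. By Theorem \ref{thm-range}, these elements are exactly the transmission matrices of simple solutions. Section 4 showed that $\mu^\pm=\mu_a^\pm$. So $\fS$ is the bijection $\mu_f^-\mapsto\mu_f^+$, and both sides of \eqref{S-law} equal $f$. This proves (i).

For a measure supported at $N$ points, Theorem \ref{thm-main}(iii) expresses $\fS$ through collisions of two solitons. For these, the first rule in \eqref{R-gamma} is Manakov's formula
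\[
\tilde\gamma_1=\frac{\zeta_1-\bar\zeta_2}{\zeta_1-\zeta_2}\Bigl(I+\frac{\zeta_2-\bar\zeta_2}{\zeta_1-\zeta_2}\,\frac{\gamma_2\gamma_2^\dagger}{|\gamma_2|^2}\Bigr)\gamma_1 .
\]
The approximating measures were constructed in the proof of Proposition \ref{prop-product}, and continuity is its last assertion.
\end{proof}

\subsection{Two examples}

Consider a soliton $q_{\zeta,\gamma^-}$ overtaken by radiation with incoming measure $p^\dagger p\,\dd\kappa$, where $\kappa$ has no atoms and is carried by $(v,\infty)$. By \eqref{R-gamma} and the product formula, $\gamma^+=\gamma(+\infty)$, where
\[
\gamma(s)=\gamma^-+\ii\int_v^s\frac{I+p^\dagger(s')p(s')}{\zeta-s'}\,\gamma(s')\,\dd\kappa(s').
\]
Suppose that $p$ is constant, and let $\vartheta^\pm$ be the angles between $\gamma^\pm$ and the complex line through $p^\dagger$. Then
\[
\tan\vartheta^+=\exp\Bigl(-\int\frac{\omega\,\dd\kappa(s)}{(s-v)^2+\omega^2}\Bigr)\tan\vartheta^- .
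\]
Uniformly polarized radiation thus pulls the polarization of the soliton towards its own. The radiation recoils: by \eqref{mass-bound}, its mass matrix changes by the opposite of the change for the soliton.

Radiation also scatters in the absence of solitons. Two nonzero clusters with disjoint velocity intervals and constant polarizations $p_1,p_2$ have the form $f_j=I+(\det f_j-1)p_j^\dagger p_j$. They emerge unchanged exactly when $f_1f_2=f_2f_1$. This happens if and only if $p_1$ and $p_2$ are parallel or orthogonal.

\section*{Appendix A}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Here we prove Theorem \ref{thm-range}. Necessity is Lemma \ref{lem-primitive}. For sufficiency we construct approximating potentials and show that no mass escapes in their weak limit. We begin with rational reflection data.

\begin{lemma}\label{lem-rational}
Let $\rho$ be a rational row with poles in the open lower half-plane and $\rho(\infty)=0$. There is $u\in L^2$, supported in $(-\infty,0]$, such that $L[u](0)=\binom\rho Ia[u]$. This matrix is rational and isometric on $\R$, and $\det a[u]$ is outer.
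\end{lemma}

\begin{proof}
Put $h^\#(z)=h(\bar z)^\dagger$. Write $\rho=P/D$, with $D$ a monic polynomial whose zeros lie in the lower half-plane. Factor $DD^\#+PP^\#=WW^\#$, with $W$ of the same kind. The polynomial column $Y=\binom{D^\#}{-P^\#}$ satisfies
\begin{equation}\label{YW}
Y^\#Y=W^\#W,\qquad (Y/W)(\infty)=e_0 .
\end{equation}
Let $w$ be a zero of $W$. Then $Y(\bar w)\perp Y(w)$. Choose $\psi\ne0$ orthogonal to $Y(\bar w)$, with $Y(w)\in\C\psi$. The pair $b_{\bar w,\psi}^{-1}Y/(z-w)$, $W/(z-w)$ is again polynomial and satisfies \eqref{YW}. By induction there is a finite product $T$ of size $n+1$ with $Te_0=Y/W$ and $\det T=W^\#/W$.

Write $T\iota=\binom BA$. Since $T$ is unitary on $\R$, its last $n$ columns are orthogonal there to $Y$, so $B=\rho A$. Cramer's rule gives $\det A=\det T\cdot e_0^\dagger T^{-1}e_0=D/W$.

Starting from the zero potential, apply Lemma \ref{lem-Darboux}(i) once for each factor of $T$, from right to left. Each time, use the solution whose value at $x=0$ is the vector of that factor. We obtain $\tilde u\in L^2$ and finite products $T(x)$ with $T(0)=T$, such that $T(x)\iota$ is a contractive solution for $\tilde u$. By Lemma \ref{lem-Jost} and \eqref{mass-bound}, $T(x)\iota=L[\tilde u](x)G$ with $G\in\cS$.

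Letting $x\to-\infty$ shows that the singular values of $G$ are at least $|W^\#/W|$. So $\det G$ is a finite Blaschke product. Taking $x=0$ gives $|\det G|\ge|D/W|$, so it has no zeros. Thus $G=I$, and we take $u=\tilde u\one_{(-\infty,0]}$.
\end{proof}

\begin{lemma}\label{lem-outer}
If $f\in\cS$ is primitive and $O=\det f$ is outer, then $f=a[u]$ for some $u\in L^2$.
\end{lemma}

\begin{proof}
We use the fact that a bounded, convergent sequence of analytic functions converges weak-$*$ in $L^\infty(\R)$. The real spectral variable is denoted by $s$.

Since $|O|\le\|\adj f\|\le1$, there is an outer $g\in\cS_1$ with $|g|=\|\adj f\|$ on $\R$. By subharmonicity, $\|\adj f\|\le|g|$ in $\C_+$, so $g=1$. Thus $n-1$ singular values of $f(s)$ equal one almost everywhere. Hence there is a measurable row $\rho$ with
\[
(ff^\dagger)^{-1}=I+\rho^\dagger\rho,\qquad\log(1+|\rho|^2)=-2\log|O|\in L^1(\R).
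\]
Functions of the form $\ee^{-\ii ys}\rho^0(s)$, with $y\in\R$ and $\rho^0$ as in Lemma \ref{lem-rational}, are dense in $L^2$. After truncating $\rho$, we can therefore choose such functions $\rho_k=\ee^{-\ii y_ks}\rho^0_k$ with
\[
\rho_k\to\rho\ \text{ a.e.},\qquad\log(1+|\rho_k|^2)\to\log(1+|\rho|^2)\ \text{ in }L^1 .
\]
Let $u_k$ be the potential given by Lemma \ref{lem-rational} for $\rho_k^0$, translated to the right by $y_k$. Put $a_k=a[u_k]$. The measures $\tau_{a_k}=\frac1{2\pi}\log(1+|\rho_k|^2)\,\dd s$ converge in total variation to $\tau_f$. So the $u_k$ are bounded in $L^2$, and $\det a_k\to O$.

We claim that $a_k\to f$ in $\C_+$ and almost everywhere on $\R$, along a subsequence. On $\R$ we have $a_k=(I+\rho_k^\dagger\rho_k)^{-1/2}Q_k$, with $Q_k$ unitary. Pass to limits $a_k\to a_*$ and $Q_k\rightharpoonup Q$. Then $a_*=(I+\rho^\dagger\rho)^{-1/2}Q$. The contraction $Q$ has $|\det Q|=1$, so it is unitary, and therefore $Q_k\to Q$ in $L^2_{\rm loc}$. The function $f^{-1}a_*=\adj(f)a_*/O$ is in the Smirnov class and is unitary on $\R$. So it lies in $\cS$. Its determinant is $1$, so it equals $I$. This proves the claim.

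For real $s$ the propagator is unitary. Propagating $L_k(y_k)=\iota a_k+e_0\rho_k^0a_k$ from $y_k$ to $x$ gives
\[
L_k(x)=R_k(x)^\dagger a_k+\ee^{\ii sx}r_k(x)\rho_ka_k\qquad\text{on }\R .
\]
Both $a_k$ and $\rho_ka_k$ are bounded by one and converge almost everywhere. Let $u_k\rightharpoonup u$ and $f=F\,a[u]\,G$ as in Lemma \ref{lem-weak}. The Jost solutions of $u$ then satisfy
\begin{equation}\label{jump}
L(x)G=R(x)^\dagger F^\dagger f+\ee^{\ii sx}r(x)\det F\,\rho f\qquad\text{a.e. on }\R .
\end{equation}

As $x\to+\infty$, we have $R(x)\to\iota^\dagger$ and $r(x)\to e_0$ weak-$*$. The convergence is strong in $L^2_{\rm loc}$, because these limits have the largest possible Hilbert--Schmidt norms. The last $n$ rows of \eqref{jump} give $a[u]G=F^\dagger f$, that is, $F^{-1}=F^\dagger$ on $\R$. Since $\tau_F\le\tau_f$ is absolutely continuous, $F=I$.

Now \eqref{jump} gives $|L(x)Gw|^2\to|fw|^2+|\rho fw|^2=|w|^2$ in $L^1_{\rm loc}$, for each $w\in\C^n$. Since $L$ is a contraction, $G$ is unitary on $\R$. As before, $G=I$.
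\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-range}]
Let $f$ be primitive. By Proposition \ref{prop-factor}, $f=\Xi f_0$, where $\Theta=\det\Xi$ is inner and $O=\det f_0$ is outer. The factor $f_0$ is primitive, so $f_0=a[u_0]$ by Lemma \ref{lem-outer}.

\emph{Step 1: a direction for the norming vectors.} We find $h\in\C^n$ such that $\Theta$ and the entries of $\adj(f)h$ have no nonconstant common inner divisor; compare \cite{Nordgren}. For $c\in\C$ put $h_c=(1,c,\dots,c^{n-1})^\top$. Let $\tau_c\le\tau_\Theta$ be the measure of the greatest common inner divisor for $h=h_c$, and let $S_c=\{\dd\tau_c/\dd\tau_\Theta>0\}$.

Any $n$ of the vectors $h_c$ form a basis. If $n$ of the sets $S_c$ had an intersection of positive $\tau_\Theta$-measure, a nonconstant inner $g\in\cS_1$ would divide $\adj f$. This would give $\|\adj f\|\le|g|$, contrary to primitivity. Hence $\sum_c\tau_\Theta(S_c)\le(n-1)m(\Theta)$, and $h=h_c$ works for all but countably many $c$.

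\emph{Step 2: approximation.} By Lemma \ref{lem-compact}(ii) and a small perturbation, there are finite products $\Xi_k\to\Xi$ with bounded masses such that $\Theta_k=\det\Xi_k$ has simple zeros. Put $f_k=\Xi_kf_0$. Choose $h_k\to h$ so that $\beta_\zeta=\adj(f_k(\zeta))h_k\ne0$ at each zero $\zeta$ of $\Theta_k$. This vector spans $\ker f_k(\zeta)$.

Add these zeros to $u_0$ by Lemma \ref{lem-Darboux}(ii), with norming vectors $\beta_\zeta$. We obtain $u_k\in L^2$ and contractions $T_k(x)$ with
\begin{equation}\label{dressed}
L_k=T_kL[u_0],\qquad r_k=T_kr[u_0],\qquad\det T_k=\Theta_k,\qquad
\ee^{\ii\zeta x}r_k(x;\zeta)=L_k(x;\zeta)\beta_\zeta .
\end{equation}
Also $a[u_k]=\Xi_k'f_0$, where the finite product $\Xi'_k$ has the same zeros and kernels as $\Xi_k$. Then $\Xi_k'\Xi_k^{-1}$ lies in $\cS$ and has determinant $1$. So $a[u_k]=f_k$.

The function $\ee^{\ii zx}r_k(x)-L_k(x)\adj(f_k)h_k$ vanishes at the zeros of $\Theta_k$. By the maximum principle, with $C=1+\sup|h_k|$,
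\begin{equation}\label{interp}
\begin{aligned}
|\ee^{\ii zx}r_k(x)-L_k(x)\adj(f_k)h_k|&\le C|\Theta_k|&&(x\ge0),\\
|r_k(x)-\ee^{-\ii zx}L_k(x)\adj(f_k)h_k|&\le C|\Theta_k|&&(x\le0).
\end{aligned}
\end{equation}

\emph{Step 3: no mass escapes.} Let $u_k\rightharpoonup u$ and $f=F\,a[u]\,G$ as in Lemma \ref{lem-weak}. The singular values of $T_k$ are at least $|\Theta_k|$. Let $k\to\infty$ in the first two relations of \eqref{dressed}, and then let $x\to-\infty$ and $x\to+\infty$, respectively. This gives $|Gw|\ge|\Theta||w|$ for all $w$, and $|\det F|\ge|\Theta|$. So $\det G$ is inner, and $\det F$ is an inner divisor of $\Theta$.

The same limits in \eqref{interp} give $|\det a[u]\det F|\le C|\Theta|$ and $|a[u]G\adj(f)h|\le C|\Theta|$. These inequalities can be rewritten as
\[
|O|\le C|\det G|,\qquad|O|\,|F^{-1}h|\le C .
\]
By the first, the inner function $\det G$ divides an outer function, so $G=I$. The second gives
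\[
|O|\,|\adj(f)h|\le|O|\,|\adj(F)h|\le C|\det F| .
\]
So $\det F$ divides $\adj(f)h$ as well as $\Theta$. By Step 1, $F=I$. Thus $f=a[u]$.
\end{proof}

\end{document}
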